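\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\CY}{\widehat{CY}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}\DeclareMathOperator{\Ima}{Im}
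\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\str}{str}

\title{The dichromatic invariants of four-manifolds\\
are the finite gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four-manifold invariants that B\"arenz and Barrett attach to pivotal
functors are classified. Up to factors depending on the Euler characteristic
and the signature, they are exactly the partition functions of bosonic and
fermionic gauge theories with a finite gauge group. Every such gauge theory
already arises from the Crane-Yetter state sum of a unitary ribbon fusion
category.

This determines which manifolds the invariants distinguish. For finite
fundamental groups, the Crane-Yetter invariants are a complete set of
invariants of stable diffeomorphism. In particular, they separate some
homotopy equivalent manifolds.

The factorisation conjecture of B\"arenz and Barrett is shown to hold for a
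given category exactly when a class in degree four group cohomology vanishes.
An explicit counterexample is computed on the four-torus.
\end{abstract}

\section{Introduction}

A ribbon fusion category determines an invariant of closed four-manifolds
through the Crane-Yetter state sum \cite{CKY}. For a modular category the
result is a function of the Euler characteristic $\chi$ and the signature
$\sigma$. For the representations of a finite group it counts flat
connections \cite[Section 6.3]{BB}. The aim of this paper is to find all
invariants that occur, both for the Crane-Yetter model and for its
dichromatic generalisation, and to deduce what they can detect.

Physics suggests an answer. Topological orders in $3+1$ dimensions are
expected to be gauge theories with a finite gauge group, whose charges may be
fermions \cite{LKW,LW,JF}. The partition function of such a theory is a sum
over gauge fields, each weighted by a bordism invariant. It will be shown that
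these sums and the dichromatic invariants form the same class of functions, up
to factors depending on $\chi$ and $\sigma$.

\subsection{The dichromatic invariant and its classification}

Let $F\colon\cC\to\cD$ be a pivotal functor from a spherical fusion category
to a ribbon fusion category. Let $L$ be the special framed link of a handle
decomposition of a closed, connected, oriented, smooth four-manifold $M$, with
$h_i$ handles of index $i$. Extending work of Broda, Roberts and Petit,
B\"arenz and Barrett \cite{BB} define
\begin{equation}\label{eq:BB}
I_F(L)=\frac{\langle L(\Omega_\cD,F\Omega_\cC)\rangle}
{(\dim\cC)^{h_2-h_1}\,\bigl(\dim\cD\cdot d((F\Omega_\cC)')\bigr)^{h_1}} .
\end{equation}
The dotted circles carry the Kirby colour $\Omega_\cD$, the $2$-handles carry
$F\Omega_\cC$, and the prime denotes the transparent part. Their main theorem
says that $I_F$ depends only on $M$ if the twist is trivial on the symmetric
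centre $\cD'$. For a full inclusion of a ribbon fusion category $\cB$ into a
modular category, $I_F$ is written $\CY_\cB$. It equals the Crane-Yetter state
sum of $\cB$ times $(\dim\cB)^{1-\chi}$ \cite[Proposition 6.1]{BB}.

On the other side, a \textbf{gauge pair} $(G,t)$ is a finite group with a
central element satisfying $t^2=1$. Let $\Hom_t(M,G)$ be the set of
homomorphisms from the fundamental group of the frame bundle of $M$ to $G$
that send a full rotation to $t$. Each of them defines a class in a bordism
group $\Omega_4(G,t)$, which is the oriented bordism group of $BG$ if $t=1$ and
a twisted spin bordism group otherwise. For a character
$\omega\colon\Omega_4(G,t)\to\C^\times$, put
\[
Z_{G,t,\omega}(M)=\sum_{\phi\in\Hom_t(M,G)}\omega(M,\phi).
\]
Write $\Ima F$ for the fusion subcategory of $\cD$ formed by the summands of
the objects $FX$.

\begin{theorem}\label{thm:main}
Let $F\colon\cC\to\cD$ be a pivotal functor from a spherical fusion category
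to an arbitrary ribbon fusion category.
\begin{enumerate}
\item Formula \eqref{eq:BB} defines a manifold invariant if and only if the
twist is trivial on $\Ima F\cap\cD'$.
\item In that case $I_F=\lambda^{\chi-2}Z_{G,t,\omega}$ for a gauge pair
$(G,t)$, a character $\omega$ and a number $\lambda>0$.
\item Conversely, for every gauge pair $(G,t)$ and every character $\omega$
there are a unitary ribbon fusion category $\cB$, an integer $n\ge1$ and
$\kappa\in\C^\times$ with $\CY_\cB=n^{2-\chi}\kappa^{\sigma}Z_{G,t,\omega}$.
\end{enumerate}
\end{theorem}

The theorem settles three questions left open in
\cite[Sections 7.4 and 8]{BB}.
\begin{itemize}
\item Nonunitary categories and nonmodularisable targets give nothing beyond
the unitary Crane-Yetter invariants (Corollary \ref{cor:reduce}).
\item The strength of the invariants is determined for all fundamental groups
(Theorem \ref{thm:strength}). For finite ones they detect precisely the stable
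diffeomorphism class.
\item The conjectured factorisation of $\CY_\cB$ into the invariants of the
symmetric centre and of the modularisation is false. Its failure is measured
by a class in $H^4(G;\C^\times)$ (Theorem \ref{thm:conj} and Example
\ref{ex:torus}).
\end{itemize}

The closest earlier results are the following. Reutter \cite{Reu} proved that
semisimple field theories, Crane-Yetter theories among them, cannot separate
stably diffeomorphic manifolds. Reutter and Schommer-Pries \cite{RSP} proved
that finite gauge theories attain this bound when the fundamental group is
finite. Part (3) is what is needed to carry their result over to the
Crane-Yetter state sum, and part (2) replaces the upper bound by a formula.
Brewis \cite{Bre} evaluated $\CY$ for cyclic pointed categories and proved the
factorisation conjecture for these and their orthogonal sums. State sums
depending on a background gauge field were constructed in \cite{BuB,TKBB,DYY}
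in order to compute anomalies. In the fermionic setting of \cite{DYY}, their
bordism invariance is formulated as a conjecture.

The proof of part (3) starts from an idea in the physics literature: a
bordism invariant becomes trivial after the gauge group is enlarged, and this
yields a boundary condition \cite{WWW,Tac,KOT}. An algebraic counterpart is
D\'ecoppet's theorem that every fusion $2$-category is Morita equivalent to a
connected one \cite{Dec}. The work done here consists in producing a ribbon
category from a prescribed bordism character and computing its invariant on
every manifold. Neither extended field theories nor the cobordism hypothesis
are used.

\subsection{Outline}

Section \ref{sec:prelim} collects the facts needed about ribbon categories,
handles and gauge fields. In Section \ref{sec:gauge}, graphs labelled by
transparent objects are used to split the invariant into one term for each
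gauge field. This proves parts (1) and (2).

Section \ref{sec:three} constructs modular categories for three-dimensional
gauge theories. In Section \ref{sec:real}, the category required for part (3)
is found inside one of them.

Section \ref{sec:examples} contains the consequences and the counterexample,
and Section \ref{sec:outlook} some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ribbon fusion categories}

All categories are linear over $\C$. A \textbf{colour} is a linear
combination of simple objects. The \textbf{Kirby colour} of a spherical fusion
category $\cS$ is $\Omega_\cS=\sum_X d(X)X$, and its dimension
$\dim\cS=\sum_Xd(X)^2$ is positive. If $\cS$ is a fusion subcategory of a
ribbon fusion category, $\cS^\perp$ denotes the subcategory of objects whose
double braiding with all of $\cS$ is trivial. Three known facts will be used
throughout.

\begin{description}
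\item[Killing.] Encircling an object by $\Omega_\cS$ gives $\dim\cS$ times the
projection onto its largest summand in $\cS^\perp$
\cite[Lemma 2.13]{Mu2}.
\item[Centralisers.] In a modular category $\cZ$ one has
$\cS^{\perp\perp}=\cS$ and $\dim\cS\,\dim\cS^\perp=\dim\cZ$
\cite[Theorem 3.2]{Mu2}.
\item[Sliding.] For a pivotal functor $F$ from a spherical fusion category
$\cC$ to a ribbon fusion category, a strand coloured $FX$ can be slid over a
closed component coloured $F\Omega_\cC$, however that component is knotted and
linked \cite[Lemmas 3.3 and 3.4]{BB}. This applies in particular to inclusions
of subcategories.
\end{description}

A modular category $\cZ$ is \textbf{anomaly-free} if both Gauss sums
$\sum_X\theta_X^{\pm1}d(X)^2$ equal $\Delta=\sqrt{\dim\cZ}$. Drinfeld centres
of spherical fusion categories are anomaly-free \cite{Mu3}, so every ribbon
fusion category is a full subcategory of an anomaly-free modular category.
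If $Y$ is obtained by surgery on a link $L\subset S^3$ with $|L|$ components,
and $R\subset Y$ is a coloured ribbon graph, the Reshetikhin-Turaev invariant
is
\[
\tau(Y;R)=\Delta^{-1-|L|}\langle L(\Omega_\cZ)\cup R\rangle .
\]
It is part of a TQFT without anomaly \cite[Chapter IV]{Tur}. The state space
of the torus is the space of colours. Suppose two boundary tori of a link
exterior are glued by the map $m\mapsto m$, $l\mapsto l^{-1}$ on meridian and
longitude. Then the invariant of the result is obtained by giving both
components the same simple colour and summing over it.

\subsection{Handle decompositions}

All manifolds are smooth, compact and oriented, and diffeomorphisms preserve
orientations. The letter $M$ denotes a closed connected four-manifold. Handle
decompositions have one $0$-handle and one $4$-handle, and $M_i$ is the union
of the handles of index at most $i$. Both $M_1$ and the closure of
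$M\setminus M_2$ are $1$-handlebodies, with $h_1$ and $h_3$ handles of index
one respectively. Surgery on the dotted circles of $L$ gives $\partial M_1$.

Any two such decompositions of $M$ are related, inside $M$, by isotopies,
handle slides, and births and deaths of $1$-$2$ and $2$-$3$ pairs
\cite{Kir}, \cite[Theorem 4.2.12 and Section 5.1]{GS}. Replacing a dot by the
framing $0$ performs surgery on the circle that runs through the corresponding
$1$-handle \cite[Section 5.4]{GS}.

\subsection{Gauge fields and bordism}

Let $\Fr X$ be the bundle of oriented frames of the stabilised tangent bundle
of $X$. For connected $X$, put $\tilde\pi(X)=\pi_1(\Fr X)$. The class $r$ of a
full rotation is central, $r^2=1$, and $\tilde\pi(X)/\langle r\rangle=\pi_1(X)$.

\begin{definition}
Let $(G,t)$ be a gauge pair. A \textbf{field}, or $G$-field, on $X$ is a
principal $G$-bundle over $\Fr X$ whose holonomy along $r$ is $t$.
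\end{definition}

A field is the same as a tangential structure for the group
$(\Spin\times G)/\langle(-1,t)\rangle$, and the bordism groups of this
structure are written $\Omega_d(G,t)$. If $t=1$, a field is a $G$-bundle on
$X$. If $G=H\times\Z_2$ and $t$ generates the second factor, it is a spin
structure together with an $H$-bundle.

On a connected manifold, isomorphism classes of fields are conjugacy classes
in
\[
\Hom_t(X,G)=\{\phi\colon\tilde\pi(X)\to G\mid\phi(r)=t\},
\]
and $\Aut\phi$ is the centraliser of the image. A \textbf{function of fields}
is a conjugation invariant function on this finite set. Square brackets denote
the indicator function of a condition.

A framed oriented knot $\gamma$ in a three-manifold defines a loop
$\tilde\gamma$ of frames. Its \textbf{holonomy} is
$h(\gamma)=t\,\phi(\tilde\gamma)$. The factor $t$ makes the holonomy of a small
$0$-framed unknot trivial. Curves on a surface are always framed by the
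surface. By van Kampen's theorem, a field extends over a $2$-handle attached
along $\gamma$ exactly when $h(\gamma)=1$, and it always extends over handles
of higher index. These extensions are unique. Similarly,
$\Hom_t(X\#X',G)=\Hom_t(X,G)\times\Hom_t(X',G)$ in dimensions at least three.

\begin{lemma}\label{lem:bordism}
Let $d\in\{3,4\}$, and let $\omega$ be a complex-valued diffeomorphism
invariant of closed connected $d$-manifolds with a field. Assume that $\omega$
is multiplicative under connected sum, and equals $1$ on $S^d$ and on
$S^1\times S^{d-1}$ for every field. Assume also that $\omega$ is unchanged by
surgery on a circle whenever the field extends over the trace. Then $\omega$ is
a character of $\Omega_d(G,t)$.
\end{lemma}

\begin{proof}
A bordism between connected manifolds can be made connected. It then has a
handle decomposition with indices $1,\dots,d$ and connected levels. Handles of
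index $1$ and $2$ preserve $\omega$ by assumption, and the others are such
handles upside down. So $\omega$ is a bordism invariant. Connected sum
represents addition and $\omega(0)=1$, so $\omega$ is a homomorphism to
$\C^\times$.
\end{proof}

\section{The invariant as a sum over gauge fields}\label{sec:gauge}

\subsection{Wilson graphs}

Let $\cE$ be a symmetric ribbon fusion category. By Deligne's theorem
\cite{Del}, it consists of the representations of a finite group $G$ on super
vector spaces for which a fixed central element $z$ acts as the parity. The
twist is a monoidal automorphism of the identity functor. It is therefore the
action of a central element $t$, and the ribbon equation gives $t^2=1$. This
defines the \textbf{gauge pair of} $\cE$. Dimensions are given by the
supertrace $d(V)=\str_V(t)$, and $\dim\cE=|G|$. Every fusion subcategory
$\cF\subset\cE$ consists of the objects on which some normal subgroup $G_0$
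acts trivially, and then $\dim\cF=|G/G_0|$.

A \textbf{Wilson graph} is a closed $\cE$-coloured ribbon graph $\Xi$ in a
three-manifold $X$. It defines a function of fields $W_\Xi$ as follows. Using
duals, let all bands enter coupons at the bottom and leave at the top. A coupon
then gives a point of $\Fr X$, and a band gives a path. Given a field, choose a
point of the bundle over each coupon, so that each band acquires a parallel
transport in $G$. Let this element act on the colour of the band, and contract
the resulting network in super vector spaces. The coupons are $G$-maps, so the
result does not depend on the choices.

For a blackboard framed diagram in a ball, the transport along a band is $t$
raised to its rotation number. This is also the factor by which the graphical
calculus of $\cE$ differs from that of super vector spaces with trivial twist.
Hence $W$ respects all skein relations of $\cE$. It takes disjoint unions of
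graphs to products of functions.

For a simple object $V$ one has $d(V)\str_V(tg)=\dim V\cdot\operatorname{tr}_V(g)$,
because $zt$ acts on $V$ by a sign. By orthogonality of characters,
\begin{equation}\label{eq:delta}
\text{a knot $\gamma$ coloured $\Omega_\cF/\dim\cF$ has }
W=[h(\gamma)\in G_0].
\end{equation}

The next lemma is the usual description of gauge invariant functions by spin
networks, with framings taken into account.

\begin{lemma}\label{lem:wilson}
For a connected three-manifold $X$, the map $W$ is an isomorphism from the
$\cE$-skein module of $X$ to the space of functions of fields on $X$.
\end{lemma}

\begin{proof}
Bands can pass through each other, since $\cE$ is symmetric. First let $X$ be
a handlebody of genus $k$. Fusing the strands in each handle shows that the
skein module is spanned by graphs with a single coupon in
$\End_\cE(V_1\otimes\dots\otimes V_k)$, with all $V_i$ simple. By the
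Peter-Weyl theorem, $W$ maps the direct sum of these spaces isomorphically onto
the conjugation invariant functions on $G^k$. This proves the lemma for
handlebodies.

In general, $X$ is a handlebody with $2$- and $3$-handles attached. Its skein
module is spanned by the elements $\delta_\phi$ that represent the indicator
functions of the classes of fields on the handlebody. An attaching curve
$\gamma$ coloured $\Omega_\cE/|G|$ can be contracted in $X$, giving the factor
$1$. Thus $\delta_\phi=[h(\gamma)=1]\,\delta_\phi$ in $X$ by \eqref{eq:delta}.
So $\delta_\phi$ vanishes unless $\phi$ extends to $X$, and $W$ maps the
remaining $\delta_\phi$ to a basis.
\end{proof}

Now let $\cE$ be a subcategory of a ribbon fusion category, and let
$R\subset S^3$ be a link coloured by the larger category. A function $f$ of
fields on the exterior of $R$ can be inserted as a linear combination of Wilson
graphs. By the lemma, the evaluation $\langle R;f\rangle$ is well defined. So
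there is a unique function of fields $w_R$ with
\[
\langle R;f\rangle=\sum_\phi f(\phi)\,w_R(\phi)\qquad\text{for all }f,
\]
where $\phi$ runs over homomorphisms. The notation $\tau(Y;R;f)$ is used in
the same way.

\begin{lemma}\label{lem:rules}
Let a component of $R$ have meridian $m$, longitude $l$ and colour
$\Omega_\cS$, where $\cS\supset\cE$.
\begin{enumerate}
\item[(a)] Multiplying $f$ by $[h(m)\in G_0]$ has the same effect as replacing
$\cS$ by $\cS\cap\cF^\perp$.
\item[(b)] Multiplying $f$ by $[h(l)=1]$ has no effect.
\end{enumerate}
Moreover, for any two coloured links:
\begin{enumerate}
\item[(c)] The split union satisfies
$w_{R\sqcup R'}(\phi,\phi')=w_R(\phi)\,w_{R'}(\phi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:delta} and the killing property. For (b), add
a small unknot coloured $\Omega_\cE/|G|$, which has the value $1$, and slide it
over the component.

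For (c), gather the bands that cross a separating sphere into one band, with
colour $V$. The diagram becomes a composite $I\to V\to I$, so its value does
not change if the projection $|G|^{-1}\sum_g g$ is inserted on $V$. This
replaces $f(\phi,\phi')$ by $|G|^{-1}\sum_gf(\phi,g\phi'g^{-1})$. The averaged
function is a sum of products $f_1(\phi)f_2(\phi')$ of functions of fields.
Such products are represented by split graphs, and evaluation is multiplicative
on these. Finally, the averaging does not change
$\sum f(\phi,\phi')w_R(\phi)w_{R'}(\phi')$.
\end{proof}

\subsection{The Crane-Yetter invariant}

\begin{theorem}\label{thm:CY}
Let $\cB$ be a ribbon fusion category, let $(G,t)$ be the gauge pair of its
symmetric centre $\cB'$, and put $\lambda=\sqrt{|G|/\dim\cB}$. There is a
character $\omega_\cB$ of $\Omega_4(G,t)$ such that
\[
\CY_\cB(M)=\lambda^{\chi(M)-2}\sum_{\phi\in\Hom_t(M,G)}\omega_\cB(M,\phi).
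\]
\end{theorem}

\begin{proof}
Embed $\cB$ in an anomaly-free modular category $\cZ$ and put $\cE=\cB'$. For
a function $f$ of fields on the exterior of $L$, define
\[
J(L;f)=(\dim\cB)^{h_1-h_2}(\dim\cZ)^{-h_1}
\langle L(\Omega_\cZ,\Omega_\cB);f\rangle .
\]
Then $J(L;1)=\CY_\cB(M)$. Since $\cB\subset\cE^\perp$, Lemma
\ref{lem:rules}(a) and (b) show that a field contributes only if $h(l)=1$ for
all components and $h(m)=1$ for the undotted ones. These are the relations
that define $\tilde\pi(M)$. Hence
\begin{equation}\label{eq:weights}
J(L;f)=\sum_{\phi\in\Hom_t(M,G)}f(\phi)\,w(M,\phi)
\end{equation}
for a unique function of fields $w(M,-)$.

\emph{Independence of the handle decomposition.} Represent $f$ by Wilson
graphs in $\partial M_1$. Up to a factor depending on $h_1$ and $h_2$, the
number $J(L;f)$ is the invariant $\tau$ of $\partial M_1$ containing these
graphs and the attaching link of the $2$-handles. It is therefore unaffected by
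isotopies, by slides of $1$-handles, and by the way $M_1$ is drawn with dotted
circles. The other moves can be performed away from the graphs, which then
represent the same function of fields on $M$ before and after. A slide of
$2$-handles preserves $J$ by the sliding property. The birth of a $1$-$2$ pair
adds a split Hopf link of value $\dim\cZ$. The birth of a $2$-$3$ pair adds a
split unknot of value $\dim\cB$. Both factors cancel against the normalisation.
So $w$ is a diffeomorphism invariant of $(M,\phi)$. Put
$\omega_\cB=\lambda^{2-\chi}w$. It remains to check the hypotheses of Lemma
\ref{lem:bordism}.

\emph{Connected sums.} The empty link gives $\omega_\cB(S^4)=1$, and
multiplicativity follows from Lemma \ref{lem:rules}(c). The diagram of
$S^1\times S^3$ is a single dotted circle. Inserting a meridian with a simple
colour $V\in\cE$ gives $J=\dim\cB$ if $V=I$ and $J=0$ otherwise. So $w$ is
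constant with value $\dim\cB/|G|=\lambda^{-2}$, and
$\omega_\cB(S^1\times S^3,\phi)=1$.

\emph{Surgery.} Let $M'$ be obtained by surgery on a framed circle in $M$.
Choose a handle decomposition in which the framed neighbourhood of the circle
is the union of the $0$-handle and one $1$-handle. A link $L'$ for $M'$ arises
from $L$ by replacing the dot on the corresponding circle $k$ with the framing
$0$. The fields that extend over the trace are those with $h(m_k)=1$. Let $f$
be supported on them.

By Lemma \ref{lem:rules}(a), the colour $\Omega_\cZ$ of $k$ in $L$ can be
replaced by $\Omega_{\cE^\perp}$. All strands passing through $k$ have colours
in $\cB$. Let $\Pi$ be the projection of their tensor product onto its largest
summand in $\cE$. In $L$, the circle $k$ acts as $(\dim\cZ/|G|)\,\Pi$, because
$\cE^{\perp\perp}=\cE$. In $L'$ it acts as $(\dim\cB)\,\Pi$, because
$\cB\cap\cB^\perp=\cE$. The normalisation changes by the factor
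$\dim\cZ/(\dim\cB)^2$. Altogether $J(L';f)=\lambda^2J(L;f)$. Since
$\chi(M')=\chi(M)+2$, the value of $\omega_\cB$ is unchanged.
\end{proof}

\subsection{Arbitrary pivotal functors}

The following lemma is proved in \cite[Lemma 4.3]{BB} for unitary categories
and functors. The general case is asked for in \cite[Section 7.4]{BB}.

\begin{lemma}\label{lem:dominant}
Let $F\colon\cC\to\cD$ be a pivotal functor from a spherical fusion category
to a ribbon fusion category, and put $\cB=\Ima F$. Then
$F\Omega_\cC=(\dim\cC/\dim\cB)\,\Omega_\cB$.
\end{lemma}

\begin{proof}
Write $F\Omega_\cC=\sum_Yv_YY$, and let $Y$ be a simple object occurring in
some $FX$ with multiplicity $a>0$. Work in the Drinfeld centre of $\cD$. Its
$S$-matrix is invertible, so each isotypic projection is an encirclement by a
suitable colour.

Take a planar theta graph, with its middle edge oriented upwards and its outer
edges downwards. Encircle the left and middle edges so as to project onto $Y$,
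and the right edge so as to project onto $I$. Place a loop coloured $FX$ along
the left and middle edges, and a loop coloured $F\Omega_\cC$ along the middle
and right edges. The second loop is forced to have colour $I$, so the value is
$a\,v_I\,d(Y)$.

Now slide the first loop over the second, so that it follows the two outer
edges. The second loop is forced to have colour $Y$. The projection of
$Y\otimes Y^*$ onto $I$ has trace $1$, so the value is $a\,v_Y$. Thus
$v_Y=v_I\,d(Y)$ and $F\Omega_\cC=v_I\Omega_\cB$. Taking dimensions determines
$v_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
Put $\cB=\Ima F$ and $\cF=\cB\cap\cD'$. Let $(G,t)$ be the gauge pair of
$\cB'$, and let $G_0$ be the normal subgroup belonging to $\cF\subset\cB'$. The
twist is trivial on $\cF$ exactly when $t\in G_0$. By Lemma
\ref{lem:dominant},
\[
I_F(L)=(\dim\cB)^{h_1-h_2}(\dim\cD\,\dim\cF)^{-h_1}
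\langle L(\Omega_\cD,\Omega_\cB)\rangle .
\]
A dotted circle, together with its factor $(\dim\cD\,\dim\cF)^{-1}$, acts as
$(\dim\cF)^{-1}$ times the projection onto the largest summand in $\cF$. The
same is true of a circle coloured $\Omega_{\cF^\perp}/\dim\cZ$ in a modular
category $\cZ\supset\cB$. By Lemma \ref{lem:rules}(a), it follows that
\[
I_F(L)=J\Bigl(L;\prod_{k\text{ dotted}}[h(m_k)\in G_0]\Bigr).
\]

Suppose $t\in G_0$. The group $\tilde\pi(M)$ is generated by $r$ and the
meridians of the dotted circles, so \eqref{eq:weights} gives
\[
I_F(L)=\lambda^{\chi(M)-2}\sum_{\phi\in\Hom_t(M,G_0)}\omega_\cB(M,\phi).
\]
This depends only on $M$, and has the required form for the pair $(G_0,t)$.

Suppose $t\notin G_0$. A dotted circle with a $1$-framed meridian represents
$S^4$. The only field has $h(m)=t$ on the meridian of the dotted circle, so
$I_F(L)=0$. The empty link also represents $S^4$ and has the value $1$.
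\end{proof}

\begin{remark}
The case $t\ne1$ occurs even when $\cD$ is modular, for instance for the
subcategory generated by the fermion of the toric code. Then $\mathbb{CP}^2$
carries no field and $I_F(\mathbb{CP}^2)=0$, in agreement with \cite{Reu}. The
invertibility of $I_F(\mathbb{CP}^2)$ stated in \cite[Section 3.4]{BB} thus
requires $t=1$. It is not used here.
\end{remark}

\section{Three-dimensional gauge theories}\label{sec:three}

The converse needs modular categories whose Reshetikhin-Turaev invariants are
prescribed sums over fields. The building blocks are known ones, namely the
Gu-Wen models \cite{GW} and stacking with Ising categories \cite{BGH}. Their
relation to bordism characters is established in this section.

\begin{definition}
Let $\cZ$ be a unitary modular category with a symmetric subcategory $\cE$,
whose gauge pair is $(K,t)$. It \textbf{realises} a character $\alpha$ of
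$\Omega_3(K,t)$ if, for every framed link $L$ with surgered manifold $Y$ and
every function of fields $f$,
\begin{equation}\label{eq:realise}
\langle L(\Omega_\cZ);f\rangle
=|K|^{|L|}\sum_{\psi\in\Hom_t(Y,K)}f(\psi)\,\alpha(Y,\psi).
\end{equation}
\end{definition}

The unknots with framings $0$ and $\pm1$ show that $\cZ$ is then anomaly-free
of dimension $|K|^2$. Equation \eqref{eq:realise} can be rewritten as a sum
over isomorphism classes,
\begin{equation}\label{eq:realise2}
\tau(Y;f)=\sum_{[\psi]}\frac{f(\psi)\,\alpha(Y,\psi)}{|\Aut\psi|},
\end{equation}
and in this form it also holds for disconnected $Y$.

\begin{lemma}\label{lem:minimal}
If $\cZ$ is anomaly-free of dimension $|K|^2$, it realises some character.
\end{lemma}

\begin{proof}
Equation \eqref{eq:realise2} defines a diffeomorphism invariant $\alpha$. As
in the proof of Theorem \ref{thm:CY}, it is multiplicative and equals $1$ on
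$S^3$ and $S^1\times S^2$. Let $Y'$ be obtained by surgery on
$\gamma\subset Y$, and let $f$ be supported on the fields on the exterior of
$\gamma$ with $h(m)=h(l)=1$. Comparing dimensions gives $\cE^\perp=\cE$. By
Lemma \ref{lem:rules}(a) and \eqref{eq:delta},
\[
\tau(Y';f)=|K|^{-1}\tau(Y;\gamma(\Omega_\cZ);f)
=|K|^{-1}\tau(Y;\gamma(\Omega_\cE);f)=\tau(Y;f).
\]
Lemma \ref{lem:bordism} applies.
\end{proof}

\subsection{Characters of spin bordism}

Let $H$ be a finite group. For $K=H\times\Z_2$, a field is written $(s,\psi)$,
where $s$ is a spin structure and $\psi$ is an $H$-bundle. The following facts
are taken from \cite[Sections 1.1 and 2]{BM}. The skeleta of $BH$ give a
natural filtration $F_1\subset F_2\subset\Omega_3^{\Spin}(BH)$.
\begin{itemize}
\item The subgroup $F_1$ is generated by maps $T^3\to S^1\to BH$, and its
characters are the classes $a\in H^1(H;\Z_2)$.
\item The characters of $F_2/F_1$ are the classes $p\in H^2(H;\Z_2)$ for which
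$(-1)^{p\cup p}$ vanishes in $H^4(H;U(1))$.
\item The characters that are trivial on $F_2$ are given by evaluating a class
in $H^3(H;U(1))$ on the fundamental class.
\end{itemize}
Let $\alpha$ be trivial on $F_1$, with class $p$ on $F_2/F_1$. Up to a factor
independent of $s$, its value is the sign given by the spin bordism class of a
framed link dual to $\psi^*p$. Consequently
\begin{equation}\label{eq:shift}
\alpha(Y,s+x,\psi)=(-1)^{\langle x\cup\psi^*p,[Y]\rangle}\alpha(Y,s,\psi)
\qquad\text{for }x\in H^1(Y;\Z_2).
\end{equation}

Conversely, a character satisfying \eqref{eq:shift} is trivial on $F_1$ and
has class $p$. Indeed, on the generators of $F_1$ it is independent of $s$, and
these generators bound for a suitable $s$. Moreover, \eqref{eq:shift}
determines $\psi^*p$ for all $(Y,\psi)$. This determines $p$, since $p$ is
detected by maps from closed surfaces $S$, and each $S$ is a retract of an
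orientable three-manifold, the circle bundle of $\det TS\oplus\mathbb R$.

\subsection{Twisted doubles}

Let $p$ be a normalised $\Z_2$-valued $2$-cocycle on $H$, and let $\Theta_0$ be
a normalised $U(1)$-valued $3$-cochain with $d\Theta_0=(-1)^{p\cup p}$. Let
$\Gamma=\Z_2\times_pH$ be the central extension defined by $p$. Write $c$ for
the generator of $\Z_2\subset\Gamma$, and $b\colon\Gamma\to\Z_2$ for the first
coordinate, so that $db=p$. Then $\Theta=\Theta_0\cdot(-1)^{b\cup p}$ is a
$3$-cocycle on $\Gamma$.

Let $\cZ$ be the Drinfeld centre of $\Vect_\Gamma^\Theta$, that is, the
category of modules over the twisted double of \cite{DPR}. It is unitary. Its
objects of degree $c$ are the projective representations of $\Gamma$ with
multiplier
\[
\Theta(c,x,y)\,\Theta(x,y,c)\,\Theta(x,c,y)^{-1}=(-1)^{p(x,y)} .
\]
So $(-1)^b$ defines an invertible object $\xi$ of degree $c$, with twist
$(-1)^{b(c)}=-1$. The cocycle $\Theta$ equals $1$ whenever two of its arguments
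are $c$, so $\xi\otimes\xi\cong I$. Together with $\Rep(H)$, the object $\xi$
generates a symmetric subcategory with gauge pair $H\times\Z_2$. By Lemma
\ref{lem:minimal}, $\cZ$ realises a character $\alpha_{p,\Theta_0}$ of
$\Omega_3^{\Spin}(BH)$.

\begin{lemma}\label{lem:GW}
The character $\alpha_{p,\Theta_0}$ satisfies \eqref{eq:shift}. For a
surjection $H'\to H$ of finite groups, the pullback of $(p,\Theta_0)$ gives the
pullback of $\alpha_{p,\Theta_0}$.
\end{lemma}

\begin{proof}
The Kirby colour of $\cZ$ is the class of the regular module. This module has
a basis $e_{g,x}$ with $g,x\in\Gamma$. The vector $e_{g,x}$ has degree $g$, and
$y\in\Gamma$ maps it to a multiple of $e_{ygy^{-1},yx}$. In this basis and its
dual, the associators, braidings and dualities are monomial matrices. Their
entries are products of values of $\Theta^{\pm1}$, given by formulas that are
the same for every $(\Gamma,\Theta)$. The same holds when $\xi$ is included,
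with additional factors $(-1)^b$.

Evaluate a diagram consisting of a surgery link $L$ for $Y$, a framed link
$\gamma$ coloured $\xi$, and a function $f$ of $H$-bundles on $Y$. The result
is a sum over labellings of the arcs of $L$ by basis vectors. The crossings
force the degrees $g$ to satisfy the Wirtinger relations. On each component of
$L$, the labels $x$ are determined by any one of them, and they close up
exactly when the longitude has trivial holonomy. So the labellings correspond,
$|\Gamma|^{|L|}$ to one, to homomorphisms
$\rho\colon\pi_1(Y\setminus\gamma)\to\Gamma$ that send all meridians of
$\gamma$ to $c$.

The Wilson graph for $f$ has trivial degree, and $g$ acts on it when it passes
under an arc of degree $g$. It therefore contributes $f(\bar\rho)$, where
$\bar\rho\colon\pi_1(Y)\to H$ is induced by $\rho$. Let $\mu(\rho)$ be the
average of the remaining monomials over the labellings belonging to $\rho$.
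Then \eqref{eq:realise} gives
\begin{equation}\label{eq:monomial}
\sum_\psi f(\psi)\sum_sW_\gamma(s)\,\alpha_{p,\Theta_0}(Y,s,\psi)
=\sum_\rho f(\bar\rho)\,\mu(\rho).
\end{equation}
Here $W_\gamma(s)=\pm1$ and $W_\gamma(s+x)=(-1)^{x(\gamma)}W_\gamma(s)$. The
inner sums on the left are thus the Fourier coefficients of
$\alpha_{p,\Theta_0}$ as a function of $s$. A homomorphism $\rho$ with
$\bar\rho=\psi$ exists only if $\gamma$ is Poincar\'e dual to $\psi^*p$. All
other Fourier coefficients vanish, which is \eqref{eq:shift}.

Pulling back to $H'$ replaces $\Gamma$ by $\Gamma'=\Gamma\times_HH'$. A
labelling in $\Gamma'$ has the same monomial as its image in $\Gamma$, so $\mu$
is preserved. The lifts to $\Gamma'$ of a homomorphism $\psi'$ to $H'$
correspond bijectively to the lifts to $\Gamma$ of its image $\psi$. By
\eqref{eq:monomial}, each Fourier coefficient at $\psi$ is the average, over
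the conjugates of $\psi$, of the sum of $\mu$ over all lifts. So the
coefficients at $\psi'$ and at $\psi$ agree.
\end{proof}

The same calculation, with all monomials equal to $1$ and without $\gamma$,
shows that the centre of $\Vect_H$ realises the trivial character for the pair
$(H,1)$.

\subsection{Ising categories}

Let $\mathcal I$ be a unitary Ising category. The product
$\mathcal I\boxtimes\overline{\mathcal I}$ with its reverse is anomaly-free of
dimension $16$. Its two fermions generate a symmetric subcategory with gauge
pair $Q=\Z_2\times\langle t\rangle$, where $t\neq1$. So it realises a character
$\nu$ of $\Omega_3^{\Spin}(B\Z_2)$.

This character is nontrivial on $F_1$. Every $\Z_2$-bundle on $T^3$ is pulled
back from a circle, so otherwise \eqref{eq:realise2} would give
$\tau(T^3)=4^3/4=16$. But $\tau(T^3)$ is the number of simple objects, which is
$9$.

\begin{lemma}\label{lem:stack}
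If a character $\alpha$ of $\Omega_3^{\Spin}(BH)$ is realised, then so is
$\alpha\cdot a^*\nu$, for every homomorphism $a\colon H\to\Z_2$.
\end{lemma}

\begin{proof}
Let $\cZ$ realise $\alpha$, and put $K=H\times\Z_2$. Then
$\hat\cZ=\cZ\boxtimes\mathcal I\boxtimes\overline{\mathcal I}$ realises the
product of $\alpha$ and $\nu$ for the group $\hat K=K\times Q$. Let
$K_a\cong K$ be the graph of $a\times\mathrm{id}\colon K\to Q$. It contains the
distinguished central element of $\hat K$, and $\hat K=K_a\times Q$.

The subcategory $\cF=\Rep(\hat K/K_a)$ has trivial twist and is the symmetric
centre of $\cF^\perp$. Let $\Phi\colon\cF^\perp\to\cZ_a$ be the modularisation
\cite{Bru,Mu1}. Its target is unitary. The functor $\Phi$ is ribbon, sends
$\Omega_{\cF^\perp}$ to $|Q|\,\Omega_{\cZ_a}$, and acts on representations of
$\hat K$ by restriction to $K_a$.

Extend a function $f$ of $K_a$-fields on the exterior of $L$ by zero to a
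function $\hat f$ of $\hat K$-fields. By Lemma \ref{lem:rules}(a),
\[
|Q|^{|L|}\langle L(\Omega_{\cZ_a});f\rangle
=\langle L(\Omega_{\cF^\perp});\hat f\rangle
=\langle L(\Omega_{\hat\cZ});\hat f\rangle
=|\hat K|^{|L|}\sum_{\psi\in\Hom_t(Y,K)}f(\psi)\,(\alpha\cdot a^*\nu)(Y,\psi).
\]
This is \eqref{eq:realise} for $\cZ_a$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $\alpha$ be a character of $\Omega_3(H\times\langle t\rangle,t)$, where $t$
has order one or two. There is a class $u\in H^3(H;U(1))$ with the following
property. If $u$ pulls back to zero along a surjection $H'\to H$ of finite
groups, then the pullback of $\alpha$ is realised.
\end{proposition}

\begin{proof}
If $t=1$, the bordism group is $H_3(H;\Z)$, so $\alpha$ is itself such a class
$u$. Its pullback is trivial and is realised by the centre of $\Vect_{H'}$.

If $t\ne1$, let $a$ be the restriction of $\alpha$ to $F_1$. Then
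$\alpha/a^*\nu$ is trivial on $F_1$. Let $p$ represent its class on $F_2/F_1$,
and choose $\Theta_0$. By Lemma \ref{lem:GW} and the converse to
\eqref{eq:shift}, one has $\alpha=a^*\nu\cdot\alpha_{p,\Theta_0}\cdot u$ with
$u$ trivial on $F_2$. Pull back to $H'$ and apply Lemmas \ref{lem:GW} and
\ref{lem:stack}.
\end{proof}

\section{Every gauge theory is a Crane-Yetter theory}\label{sec:real}

Fix a gauge pair $(G,t)$ and a character $\omega$. The group
$\Omega_4(\langle t\rangle,t)$ is $\Omega_4^{SO}$ or $\Omega_4^{\Spin}$, and
the signature embeds it in $\Z$. After multiplying $\omega$ by a suitable
$\kappa^\sigma$, it can be assumed that $\omega$ is trivial on this group.

The plan is to find a colour $v$ in a modular category such that labelling the
$2$-handles by $v$ computes $Z_{G,t,\omega}$. Evaluating diagrams of $S^4$ will
then show that $v$ is a multiple of the Kirby colour of a subcategory.

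\subsection{Enlarging the gauge group}

Choose a surjection onto $G$ from a finitely generated free profinite group
$\mathbb F$. Let $E$ run through the finite quotients of $\mathbb F$ through
which it factors. Put
\[
P=E\times\langle t\rangle,\qquad N=\ker(P\to G),\qquad K=P\times_GP .
\]
The groups $P$ and $K$ are gauge pairs, with the central elements $t$ and
$(t,t)$. A $K$-field $\psi$ consists of two $P$-fields $\psi_1,\psi_2$ and an
isomorphism between the $G$-fields that they induce. The $\langle
t\rangle$-coordinate of the first factor gives a splitting
$K\cong H\times\langle t\rangle$ with $H=E\times_{G/\langle t\rangle}E$,
naturally in $E$.

Let $\Omega_4(G|P)$ be the relative bordism group of four-manifolds with a
$G$-field and a lift of it to a $P$-field on the boundary. There is an exact
sequence
\[
\Omega_4(P,t)\longrightarrow\Omega_4(G,t)\longrightarrow\Omega_4(G|P).
\]
A character $\hat\omega$ of the last group defines a character of
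$\Omega_3(K,t)$ by
\[
\alpha(Y,\psi)=\hat\omega(Y\times[0,1]),
\]
where the lift is $\psi_2$ on $Y\times0$ and $\psi_1$ on $Y\times1$.

\begin{lemma}\label{lem:enlarge}
For a suitable $E$, the character $\omega$ is the pullback of a character
$\hat\omega$ for which $\alpha$ is realised.
\end{lemma}

\begin{proof}
The group $\mathbb F$ has cohomological dimension at most one
\cite[I.3]{Ser}. Hence every class in $H^i(E;\Z_2)$ or
$H^i(E;U(1))=H^i(E;\mathbb Q/\Z)$ with $i\ge2$ vanishes on a larger quotient.
Dually, every $E$ is covered by a quotient $E'$ for which
$H_i(E')\to H_i(E)$ is zero for $i=2,3,4$, with coefficients $\Z$ and $\Z_2$.

The group $\Omega_4(P,t)$ is the oriented or spin bordism group of $BE$. A
composite of three maps as above takes it into filtration one of the
Atiyah-Hirzebruch spectral sequence. Since $\Omega_3^{SO}=\Omega_3^{\Spin}=0$,
this part of the filtration is $\Omega_4(\langle t\rangle,t)$. So $\omega$ is
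trivial on $\Omega_4(P,t)$ for large $E$. As $\C^\times$ is divisible,
$\hat\omega$ exists.

Let $u\in H^3(H;U(1))$ be the class that Proposition \ref{prop:three} assigns
to $\alpha$. Enlarging $E$ and pulling back $\hat\omega$ pulls back $\alpha$
along a surjection $H'\to H$. The inverse limit of the groups $H'$ is an open
subgroup of $\mathbb F\times\mathbb F$, so it has cohomological dimension at
most two. Hence $u$ vanishes on some $H'$.
\end{proof}

From now on, fix such $E$ and $\hat\omega$, and a unitary modular category
$\cZ$ realising $\alpha$. Put $n=|N|$.

\subsection{A colour for the 2-handles}

Let $X$ be the exterior of an oriented framed link $R$ in a closed, possibly
disconnected three-manifold $Y$, and let $\psi$ be a $K$-field on $X$. The
\textbf{type} $\eta$ of a boundary torus is the conjugacy class of the
commuting pair $(h(m),h(l))$. Let $C_\eta$ be the centraliser of this pair, and
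let $\bar\eta$ be the type obtained by inverting $h(l)$. A type is
\textbf{admissible} if
\[
h(m)\in N\times1\qquad\text{and}\qquad h(l)\in1\times N .
\]
The field $\psi$ is admissible if all its types are. In that case $\psi_2$
extends over $Y$, and $\psi_1$ extends over the manifold obtained by surgery on
$R$. Their common $G$-field extends over the trace $U$ of the surgery. Define
\[
\beta(X,\psi)=\hat\omega(U)\in\C^\times .
\]
This is multiplicative under disjoint union, and equals $\alpha$ if $R$ is
empty.

\begin{lemma}\label{lem:glue}
Let $X'$ be obtained from $X$ by gluing two boundary tori along $m\mapsto m$,
$l\mapsto l^{-1}$. If a field $\psi'$ on $X'$ restricts to an admissible field
$\psi$ on $X$, then $\beta(X',\psi')=\beta(X,\psi)$.
\end{lemma}

\begin{proof}
The trace $U$ is the union of $X\times[0,1]$ with one four-ball for each
boundary torus $T$. The boundary of that ball consists of $T\times[0,1]$ and
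two solid tori, which fill $m$ and $l$ respectively. The $G$-field on the ball
and its lifts on the solid tori are the unique extensions of the data on $T$.

So the isomorphism of fields that defines $\psi'$ extends to an orientation
reversing identification of the two balls $B,B'$ in question, with all their
data. Attach $B\times[0,1]$ to $U\times[0,1]$ along $(B\sqcup B')\times1$. The
result is a relative bordism from $U$ to the trace belonging to $X'$.
\end{proof}

\begin{proposition}\label{prop:colour}
There is a colour $v$ in $\cZ$ such that, for all $Y$ and $R$,
\[
\tau(Y;R(v))=\sum_{[\psi]\ \mathrm{admissible}}\frac{\beta(X,\psi)}{|\Aut\psi|}.
\]
\end{proposition}

\begin{proof}
Let $V$ be the state space of the torus $T$. It carries the symmetric gluing
pairing, for which the simple objects are orthonormal. Inserting the indicator
function $\delta_\eta$ of a type into $T\times[0,1]$ gives an operator on $V$.
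By Lemma \ref{lem:wilson}, these operators are orthogonal idempotents with sum
$1$. Thus $V=\bigoplus_\eta V_\eta$, and the pairing puts $V_\eta$ in duality
with $V_{\bar\eta}$. If the indicator function $\delta_\psi$ is inserted into
$X$, then a colour contributes only through its component in $V_\eta$, where
$\eta$ is the type of $\psi$ on the torus concerned.

\emph{If $\eta$ is admissible, $V_\eta$ is a line.} Gluing two copies of
$(T\times[0,1],\eta)$ gives another copy. So $\beta(T\times[0,1],\eta)=1$ by
Lemma \ref{lem:glue}. By the same lemma, $\alpha=1$ for every field on
$T\times S^1$ that has type $\eta$ on $T$. These fields form the quotient
groupoid of $C_\eta$ acting on itself by conjugation. Hence
\eqref{eq:realise2} gives $\dim V_\eta=\tau(T\times S^1;\delta_\eta)=1$.

Choose basis vectors $e_\eta$ of these lines with
$(e_\eta,e_{\bar\eta})=|C_\eta|^{-1}$. For an admissible field with types
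$\eta_1,\dots,\eta_k$, define
\[
q(X,\psi)=\frac{|\Aut\psi|}{\beta(X,\psi)}\,
\tau\bigl(Y;R(e_{\eta_1},\dots,e_{\eta_k});\delta_\psi\bigr).
\]
This is multiplicative under disjoint union. The aim is to achieve $q=1$ by
rescaling the $e_\eta$.

\emph{If the boundary tori can be matched in pairs of types $\eta_j,\bar\eta_j$,
then $q=1$.} Let $X'$ be the closed manifold obtained by gluing the pairs. The
gluing rule of the TQFT gives
\[
\tau(X';\delta_\psi)=
q(X,\psi)\,\frac{\beta(X,\psi)}{|\Aut\psi|}\prod_j|C_{\eta_j}| .
\]
On the other hand, a field $\psi'$ on $X'$ that restricts to $\psi$ is given by
a choice of gluing isomorphisms. There are $\prod_j|C_{\eta_j}|$ choices, and
the groupoid of such fields is the quotient of this set by $\Aut\psi$.
Therefore
\[
\sum_{[\psi']}|\Aut\psi'|^{-1}=|\Aut\psi|^{-1}\prod_j|C_{\eta_j}|.
\]
Each $\psi'$ has $\alpha(X',\psi')=\beta(X,\psi)$ by Lemma \ref{lem:glue}.
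Comparison with \eqref{eq:realise2} gives $q=1$.

\emph{Rescaling.} Let $A$ be the abelian group generated by the admissible
types, with relations $\eta+\bar\eta=0$. Put
$\partial(X,\psi)=\sum_i\eta_i\in A$. This element vanishes exactly when the
tori can be matched as above. The mirror image $\bar X$, with its longitudes
reversed, has boundary $-\partial(X,\psi)$. So the boundaries form a subgroup
of $A$, and $q(X)q(\bar X)=1$. If $X_1$ and $X_2$ have the same boundary, then
$q(X_1)q(\bar X_2)=1$, and hence $q(X_1)=q(X_2)$. Thus $q$ is a character of
the subgroup of boundaries. Extend it to $A$, and divide each $e_\eta$ by the
value of the extension at $\eta$. Then $q=1$ for all admissible fields.

Finally, put $v=\sum_\eta e_\eta$, summed over the admissible types, and insert
$1=\sum_{[\psi]}\delta_\psi$ into $X$.
\end{proof}

\begin{corollary}\label{cor:chain}
For every special framed link $L$ representing a closed four-manifold $M$, with
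any orientation of its components,
\begin{equation}\label{eq:chain}
\langle L(\Omega_\cZ,v)\rangle=|K|^{h_1}\,n^{h_1+h_3}\,Z_{G,t,\omega}(M).
\end{equation}
\end{corollary}

\begin{proof}
Apply the proposition to $Y=\partial M_1$ and the attaching link $R$ of the
$2$-handles. Its left side is $|K|^{-1-h_1}\langle L(\Omega_\cZ,v)\rangle$. Its
right side is $|K|^{-1}$ times the sum of $\beta$ over all admissible
homomorphisms.

Such a homomorphism consists of an element $\phi\in\Hom_t(M,G)$ together with
lifts to $P$ over $\partial M_1$ and over $\partial M_2$. For these two
manifolds, $\tilde\pi$ is the product of $\langle r\rangle$ with a free group
of rank $h_1$ and $h_3$ respectively. So each $\phi$ has $n^{h_1+h_3}$ pairs of
lifts. The lifts extend over the two $1$-handlebodies that form the complement
of $U$ in $M$. Hence $U$ and $M$ define the same class in $\Omega_4(G|P)$, and
$\beta=\omega(M,\phi)$.
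\end{proof}

\subsection{The subcategory}

\begin{proposition}\label{prop:sub}
There is a fusion subcategory $\cB\subset\cZ$ with $\dim\cB=|K|$ and
$v=\varepsilon\,\Omega_\cB$, where $\varepsilon=n/|K|$.
\end{proposition}

\begin{proof}
Write $v=\sum_Xu_Xd(X)X$. Equation \eqref{eq:chain} will be applied to two
families of diagrams of $S^4$, for which $Z_{G,t,\omega}=1$.

First take $k\ge1$ unlinked $0$-framed unknots in a row, all oriented
anticlockwise. For each two neighbours, put a dotted circle around their two
adjacent strands. Cancelling the $1$-handles leaves one $0$-framed unknot, so
this is $S^4$ with $h_1=k-1$ and $h_3=1$. Each dotted circle forces its two
strands to have the same simple colour $X$, and reconnects them with the factor
$|K|^2/d(X)$. Thus \eqref{eq:chain} becomes
\[
\sum_Xu_X^k\,d(X)^2=|K|\,\varepsilon^k\qquad\text{for all }k\ge1 .
\]
Geometric sequences with distinct nonzero ratios are linearly independent, and
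$d(X)>0$. So every $u_X$ is $0$ or $\varepsilon$, and the set $S$ of simple
objects with $u_X=\varepsilon$ satisfies $\sum_{X\in S}d(X)^2=|K|$.

Next take one dotted circle with $k$ parallel $0$-framed meridians. This is
$S^4$ with $h_1=1$ and $h_3=k-1$. By \eqref{eq:chain}, the coefficient of $I$
in $v^k$ is $n^k/|K|$. For $k=1$ this shows $I\in S$. For $k=3$, writing
$N_{XYZ}=\dim\Hom(I,X\otimes Y\otimes Z)$, it gives
\[
\sum_{X,Y,Z\in S}d(X)d(Y)d(Z)N_{XYZ}=|K|^2 .
\]
If $Z$ is allowed to run over all simple objects, the sum is
$\sum_{X,Y\in S}d(X)^2d(Y)^2$, which is again $|K|^2$. All terms are
nonnegative. So $X,Y\in S$ and $N_{XYZ}\ne0$ imply $Z\in S$. Taking $Y=I$ shows
that $S$ is closed under duals, and it follows that $S$ is closed under taking
summands of tensor products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
The category $\cB$ is unitary, being a fusion subcategory of $\cZ$. By
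Corollary \ref{cor:chain} and Proposition \ref{prop:sub},
\[
\CY_\cB(M)=|K|^{h_1-h_2}\,|K|^{-2h_1}\,\varepsilon^{-h_2}
\langle L(\Omega_\cZ,v)\rangle
=n^{h_1-h_2+h_3}Z_{G,t,\omega}(M).
\]
The exponent is $2-\chi(M)$. Undoing the normalisation of $\omega$ made at the
start of the section gives the factor $\kappa^\sigma$.
\end{proof}

\begin{remark}
For $t=1$, the category $\cZ$ is the untwisted double of $K$. Its fusion
subcategories are known to be given by two commuting normal subgroups and an
invariant bicharacter \cite{NNW}. That description is the model for the
admissibility condition.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

\subsection{The strength of the invariants}

Parts (2) and (3) of Theorem \ref{thm:main} combine to give the following.

\begin{corollary}\label{cor:reduce}
Every invariant $I_F$ equals $a^{\chi-2}\kappa^\sigma\CY_\cB$ for a unitary
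ribbon fusion category $\cB$ and constants $a>0$ and $\kappa\in\C^\times$.
\end{corollary}

In \cite{MMT} it is asked whether the invariants $I_F$ are related to known
four-dimensional TQFTs. The corollary answers this at the level of closed
manifolds.

\begin{theorem}\label{thm:strength}
For closed, connected, oriented, smooth four-manifolds $M$ and $M'$, the
following are equivalent.
\begin{enumerate}
\item[(a)] $I_F(M)=I_F(M')$ for every $F$ that defines an invariant.
\item[(b)] $\CY_\cB(M)=\CY_\cB(M')$ for every unitary ribbon fusion category
$\cB$.
\item[(c)] The Euler characteristics and the signatures agree, and there is an
isomorphism between the profinite completions of $\tilde\pi(M)$ and
$\tilde\pi(M')$ that preserves $r$ and under which corresponding fields are
bordant, for every gauge pair.
\end{enumerate}
If both fundamental groups are finite, these are also equivalent to:
\begin{enumerate}
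\item[(d)] $M\#k(S^2\times S^2)$ and $M'\#k(S^2\times S^2)$ are diffeomorphic
for some $k$.
\end{enumerate}
\end{theorem}

Given Theorem \ref{thm:main}, the case of finite groups follows from
\cite{RSP}. The proof below adapts the counting argument used there, which goes
back to Lov\'asz.

\begin{proof}
Theorem \ref{thm:main}(2) shows that (c) implies (a), and (a) contains (b).

Assume (b). For a modular category, Theorem \ref{thm:CY} gives
$\CY_\cB=(\dim\cB)^{1-\chi/2}\kappa^\sigma$, where $\kappa$ is the phase of the
Gauss sum. For $SU(2)$ at level $k$ this phase is
$\exp\bigl(2\pi i\cdot3k/(8k+16)\bigr)$, whose order is unbounded in $k$. So
$\chi$ and $\sigma$ agree.

By Theorem \ref{thm:main}(3), all $Z_{G,t,\omega}$ now agree on $M$ and $M'$.
Evaluations at distinct elements of $\Omega_4(G,t)$ are linearly independent
functions of $\omega$. So the formal sums $\sum_\phi[M,\phi]$ and
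$\sum_{\phi'}[M',\phi']$ in the group ring of $\Omega_4(G,t)$ are equal.
Sorting homomorphisms by their images and using induction on $|G|$, the same
holds for the sums over surjections.

Let $G_j$ be the quotient of $\tilde\pi(M)$ by the intersection of all normal
subgroups of index at most $j$. It is finite, and the image of $r$ makes it a
gauge pair. Let $\phi_j$ be the quotient map, and define $G_j'$ and $\phi'_j$
likewise. Then $(M,\phi_j)$ is bordant to $(M',\phi')$ for a surjection $\phi'$
onto $G_j$. This surjection factors through $G'_j$, because the normal
subgroups of index at most $j$ in $G_j$ intersect trivially. By symmetry
$|G_j|=|G_j'|$. So there is an isomorphism of gauge pairs $G_j'\to G_j$ taking
$[M',\phi_j']$ to $[M,\phi_j]$. These isomorphisms form an inverse system of
nonempty finite sets. Any element of its limit satisfies (c).

Now let the fundamental groups be finite. Under (c), take
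$G=\tilde\pi(M)\cong\tilde\pi(M')$. The two tautological fields induce
isomorphisms on $\pi_1$ to the classifying space of the structure, and this
space has trivial $\pi_2$. Passing to stable normal bundles, they are bordant
normal $1$-smoothings in the same normal $1$-type. By Kreck's theorem
\cite[Theorem C]{Kre}, two such manifolds with equal Euler characteristic
satisfy (d). Conversely, (d) implies (a), since $I_F$ is multiplicative and
$I_F(S^2\times S^2)=\lambda^2\neq0$.
\end{proof}

\begin{corollary}
There is a unitary ribbon fusion category whose Crane-Yetter invariant is not
an invariant of oriented homotopy type.
\end{corollary}

\begin{proof}
Teichner \cite[Example 5.2.4]{Tei} constructed homotopy equivalent closed
oriented smooth four-manifolds with finite fundamental group that are not
stably diffeomorphic; see also \cite[Section 1.1]{RSP}. Apply Theorem
\ref{thm:strength}.
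\end{proof}

\subsection{The factorisation conjecture}

Let $\cB$ be modularisable, so that $\cB'=\Rep(G)$ with trivial twist, and let
$\widetilde\cB$ be its modularisation. Conjecture 8.1 of \cite{BB} states that
$\CY_\cB=\CY_{\cB'}\cdot\CY_{\widetilde\cB}$. Here
$\CY_{\cB'}(M)=|\Hom(\pi_1M,G)|$ by \cite[Section 6.3]{BB}.

\begin{theorem}\label{thm:conj}
There is a class $o(\cB)\in H^4(G;\C^\times)$ such that
\[
\CY_\cB(M)=\CY_{\widetilde\cB}(M)\sum_{\phi\colon\pi_1M\to G}
\langle\phi^*o(\cB),[M]\rangle .
\]
The conjecture holds for $\cB$ if and only if $o(\cB)$ is trivial. In
particular, it holds whenever $G$ is cyclic.
\end{theorem}

\begin{proof}
The signature and the fundamental class identify $\Omega_4^{SO}(BG)$ with
$\Z\oplus H_4(G;\Z)$. So $\omega_\cB$ is the product of some $\kappa^\sigma$
and a class $o(\cB)$. The modularisation functor is ribbon and sends
$\Omega_\cB$ to $|G|\,\Omega_{\widetilde\cB}$. Hence $\cB$ and $\widetilde\cB$
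have the same $\lambda$ and the same invariant on $\mathbb{CP}^2$. This gives
$\CY_{\widetilde\cB}=\lambda^{\chi-2}\kappa^\sigma$, and the formula follows
from Theorem \ref{thm:CY}.

The summands are roots of unity, so their sum equals their number only if all
of them are $1$. Every class in $H_4(G;\Z)$ is represented by some $(M,\phi)$.
So this happens for all $M$ exactly when $o(\cB)$ is trivial. For cyclic groups
$H_4(G;\Z)=0$.
\end{proof}

\begin{example}\label{ex:torus}
Let $G=\Z_3^4$ with its standard symplectic form $\varpi$. Let $\tilde G$ be
the Heisenberg group of order $3^5$, the central extension of $G$ by $\Z_3$
with commutator $\varpi$. The central character grades $\Rep(\tilde G)$ by
$\Z_3$. Put $\zeta=e^{2\pi i/3}$. Multiply the symmetric braiding of objects of
degrees $j$ and $k$ by $\zeta^{jk}$, and give degree $j$ the twist
$\zeta^{j^2}$. This is a unitary ribbon fusion category $\cB$ with
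$\cB'=\Rep(G)$ and $\dim\widetilde\cB=3$. The conjecture predicts
$\CY_\cB(T^4)=3\cdot|G|^4=3^{17}$.

The standard handle decomposition of $T^4$ has four $1$-handles, and one
$2$-handle for each commutator of two generators. Its boundary maps vanish, so
the linking matrix of the $2$-handles is the intersection form. Give the
$2$-handles degrees $c=(c_{ij})_{i<j}\in\Z_3^6$. The modified crossings
contribute $\zeta^{c\cdot c}$, where
$c\cdot c=2(c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23})$.

What remains is an evaluation in the symmetric category $\Rep(\tilde G)$. The
$i$-th dotted circle projects onto invariants, that is, it averages over an
element $g_i\in\tilde G$. The $2$-handle with indices $i,j$ then contributes
$81\,\zeta^{c_{ij}y_{ij}}$, where $y_{ij}=\varpi(g_i,g_j)$. With the
normalisation $(3^5)^{-2}$, this gives
\[
\CY_\cB(T^4)=\frac{81^6}{3^{10}\cdot3^{16}}\sum_{g\in G^4}\ \sum_{c\in\Z_3^6}
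\zeta^{\,c\cdot c+\sum c_{ij}y_{ij}} .
\]
The inner sum is $27\,\zeta^{\operatorname{Pf}y}$. If $g$ is read as a
$4\times4$ matrix over $\Z_3$, then $\operatorname{Pf}y=\det g$. The two
nonzero values of the determinant occur equally often, so
\[
\CY_\cB(T^4)=3\sum_g\zeta^{\det g}
=3\Bigl(3^{16}-\tfrac32\,|GL_4(\Z_3)|\Bigr)=19\,965\,123 .
\]
This differs from $3^{17}=129\,140\,163$, so the conjecture is false.
\end{example}

\section{Outlook}\label{sec:outlook}

All statements above concern invariants of closed manifolds. One expects the
Crane-Yetter theory of $\cB$ and the corresponding gauge theory to agree as
extended field theories, but this has not been proved here.

One also expects that $o(\cB)$ is, up to sign, the obstruction class of
\cite{ENO} for the action of $G$ on $\widetilde\cB$. That class governs the
existence of minimal modular extensions, and is known to be nontrivial in
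examples going back to Drinfeld \cite{GV}. The identification would mean that
the factorisation conjecture holds exactly for the categories with a minimal
modular extension. Likewise, it would be useful to compare $\omega_\cB$ with
the anomaly indicators of \cite{BuB,TKBB,DYY}.

Finally, the construction in Section \ref{sec:real} gives no useful bound on
$\dim\cB$. It remains to find a small category that separates Teichner's
manifolds.

\end{document}
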